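# Testing DNF formulas with relative error takes $\tilde\Theta(s/\epsilon)$ queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a polylogarithmic factor, the query complexity of testing with relative error whether $f:\{0,1\}^n\to\{0,1\}$ is an $s$-term DNF. We give a tester that makes $\tilde O(s/\epsilon)$ oracle calls, independently of $n$, and we show that $\Omega(s/\epsilon)$ calls are necessary. The previous upper bound, due to Chen, Pires, Pitassi and Servedio, was a polynomial of high degree in $s/\epsilon$. The tester has two main new ingredients: a way to hash satisfying assignments according to the unknown terms they satisfy, and a way to turn them into explicit examples over the unknown relevant variables. Both cost polylogarithmically many queries per sample.

## 1 Introduction

A property tester inspects a function at a few points and decides whether it lies in a given class or is far from every member. In the standard model, distance is the fraction of $\{0,1\}^n$ on which two functions differ. All sparse functions are then close to the constant $0$, so the model cannot tell them apart.

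The *relative-error* model of [CDH+25] instead uses

$$\mathrm{reldist}(f,g)=\frac{|f^{-1}(1)\,\triangle\, g^{-1}(1)|}{|f^{-1}(1)|}.$$

The tester has a membership oracle for $f$ and an oracle that returns uniform elements of $f^{-1}(1)$. With probability at least $2/3$, it must accept if $f$ is in the class, and reject if $\mathrm{reldist}(f,g)\ge\epsilon$ for every $g$ in the class. We count calls to both oracles.

Chen, Pires, Pitassi and Servedio [CPPS26] proved that DNF formulas with at most $s$ terms are testable in this model with $\mathrm{poly}(s,1/\epsilon)$ calls. They did not optimize the polynomial, and one phase of their algorithm draws at least $(s/\epsilon)^{50}$ samples. In the standard model $\tilde O(s/\epsilon)$ queries suffice [Bsh20].

### 1.1 Our main results: tight bounds for DNFs

**Theorem 1.** For all $s\ge1$ and $0<\epsilon\le1/2$, there is an $\epsilon$-relative-error tester for $s$-term DNFs over $\{0,1\}^n$ that makes $(s/\epsilon)\log^{O(1)}(s/\epsilon)$ oracle calls.

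**Theorem 2.** There are constants $s_0,\epsilon_0,C_0>0$ such that for $s\ge s_0$, $\epsilon\le\epsilon_0$ and $n\ge C_0s^2/\epsilon$, every $\epsilon$-relative-error tester for $s$-term DNFs makes $\Omega(s/\epsilon)$ oracle calls. This holds for adaptive testers with two-sided error.

A polylogarithmic gap remains. Our proof gives the exponent $25$ in Theorem 1, which we have not optimized. As in [CPPS26], the tester enumerates hypotheses, so its running time is not polynomial in $s$.

### 1.2 Background and related work

**Standard-model testing.** Testers for $s$-term DNFs were developed in [DLM+07, CGM11, Bsh20] through *implicit learning*: one isolates the important variables in random blocks and learns the function without learning their names. We follow this paradigm and use the binary search over blocks of [Bla09]. Bshouty and Haddad [BH26] show that in the standard model the factor $s$ can be dropped once $\epsilon$ is small enough in terms of $s$. By Theorem 2, this is impossible with relative error.

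**Relative-error testing.** Conjunctions and decision lists are testable with $\tilde O(1/\epsilon)$ calls [CPPS25a]. Juntas and their subclasses are treated in [CPPS25b], where the bound for size-$s$ decision trees is $\tilde O(s^2/\epsilon)$.

The closest work is [CPPS26]. From it we take the idea of clustering nearby terms, so that each cluster is a *factored DNF*: a conjunction of any length (the head) ANDed with a DNF on few variables (the tail). Our final check is a streamlined form of its consistency check and of the conjunction test of [CPPS25a].

**Other tools.** We use locality-sensitive hashing [IM98], partitions by exponential clocks [MPX13], the exponential mechanism [MT07], and a Metropolis walk. Walks on satisfying assignments were used for DNF learning in [ANPS25]. The lower bound adapts Gimpel's reduction from covering problems to DNF minimization [Gim65, AHM+08], and is in the spirit of the linear lower bounds for bounded-degree graphs in [BOT02].

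## 2 Technical overview

### 2.1 High-level ideas

The tester first *learns* an implicit description of $f$ as a union of factored DNFs, and then *checks* it. The checker must be sound for every $f$, but it runs only $O(1/\epsilon)$ trials and can spend $\tilde O(s)$ calls on each. The learner may assume that $f$ is a DNF, but it handles $\tilde O(s/\epsilon)$ samples and can spend only polylogarithmically many queries on each. So it cannot compare a sample with every cluster, and it cannot read all $\tilde O(s)$ tail variables of a sample.

### 2.2 Clustering without comparing all pairs

We compare every sample with one random pivot and record a short sketch of how their terms differ. These sketches estimate *all* pairwise distances, with error much smaller than the distances to the pivot. That is enough to split the samples into parts of at most half the size while keeping close pairs together. Recursion gives a locality-sensitive hash.

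A sketch needs the order of magnitude of a distance, and finding it could cost $\log\log n$ queries. We therefore first separate terms at enormous distance by a different method.

### 2.3 Learning without reading every variable

Once a variable is isolated in a block, one query answers *any* yes/no question about its column in the sample matrix. A column that we can predict well is thus cheap to read.

For each sample we know approximately which variables its term fixes, so those entries are predictable. The other entries are random, and we overwrite almost all of them with bits of our own choosing. We do this by a reversible walk on $f^{-1}(1)$, which preserves the distribution up to a constant factor. The result is a list of explicit examples, to which Occam's razor applies.

### 2.4 The lower bound

We encode vertex cover in a high-girth graph as a set of $\Theta(s)$ points, and place it beside a subcube with $\Theta(s/\epsilon)$ points. The coordinates of the graph can be discovered only by sampling. With $o(s/\epsilon)$ calls the tester sees a forest, which reveals nothing about the size of a minimum cover.

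## 3 Preliminaries

### 3.1 Notation and parameters

Let $F=f^{-1}(1)\neq\emptyset$, and let $\mu(E)=|E|/|F|$ for any $E\subseteq\{0,1\}^n$. A *sample* is a uniform element of $F$. Samples are distinguished by their indices even when they are equal as strings. We identify strings with subsets of $[n]$, so $x\oplus Y$ is $x$ with the coordinates in $Y$ flipped.

For a large absolute constant $C$, put

$$\lambda=\lceil C\log(s/\epsilon)\rceil,\qquad m=\lceil s\lambda^{12}/\epsilon\rceil,\qquad \eta=s\lambda^{11}/m\le\epsilon/\lambda,$$

$$K=\lambda^9,\qquad D_1=\lambda^3,\qquad D_2=24K,\qquad \Lambda=25\lambda^{10}.$$

Hidden constants do not depend on $C$, which is chosen last. Thus $\lambda$ and $\lambda/\log m$ are as large as we wish.

A probability is *negligible* if it is at most $m^{O(1)}2^{-\Omega(\lambda)}$, and *w.h.p.* means with all but negligible probability. Union bounds over $m^{O(1)}$ events preserve this. Suppose a statement about a fresh sample holds w.h.p. over the sample and the earlier random choices. By Markov's inequality, w.h.p. the earlier choices make it hold w.h.p. over the sample alone. We fix such choices without comment.

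The tester draws a uniform function $\beta:[n]\to[2^\lambda]$. W.h.p. it is injective on any given set of size $m^{O(1)}$.

Every procedure rejects if one of its steps cannot be executed, or if it exceeds the query bound that we prove for DNFs.

### 3.2 Terms and distances

Here and in the analyses of Sections 4 and 6, $f$ is an $s$-term DNF with a fixed representation and minimum term width $w$. We view a term as a set of literals, as a subcube, and as a string in $\{0,1,*\}^n$. Let $d$ be the Hamming distance between such strings. For $x\in F$, let $T(x)$ be the narrowest term that $x$ satisfies, with ties broken by index. Write $d(x,y)=d(T(x),T(y))$.

A sample $x$ has $T(x)$ of width at most $w+\lambda$, except with probability $s2^{-\lambda}$. If $T$ has width at most $w+\lambda$, then every term $T'$ satisfies

$$|T'\setminus T|\ge \tfrac12\big(d(T,T')-\lambda\big), \tag{1}$$

because $d(T,T')\le|T\setminus T'|+|T'\setminus T|$ and $|T\setminus T'|\le|T'\setminus T|+\lambda$.

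Each point has probability $1/|F|\le1/|T^{-1}(1)|$ of being sampled. So, to bound the probability of an event about $r$ samples, we may fix their terms, treat the samples as independent uniform points of those terms, and multiply by $s^r$. We call this *fixing the terms*.

**Lemma 3 (Locality).** Let $x$ be a sample. Let $Z$ be independent of $x$ and contain each coordinate independently with probability at most $1/2$. W.h.p., every term satisfied by some $x\oplus Y$ with $Y\subseteq Z$ is within distance $3\lambda$ of $T(x)$.

*Proof.* Fix the term $T$ of $x$, of width at most $w+\lambda$, and a term $T'$ with $d(T,T')>3\lambda$. By (1), $T'$ has more than $\lambda$ literals outside $T$. Independently, each is violated by $x$ and lies outside $Z$ with probability at least $1/4$. One such literal rules out $T'$. ∎

**Lemma 4 (Clean steps).** Consider at most $2^\lambda$ items and $8\lambda/p$ steps. At step $t$, a set $\mathrm{Bad}_t$ is determined by the past, and a fresh set $I_t$ contains each item independently with probability $p$. Call the step *clean* if $I_t\cap\mathrm{Bad}_t=\emptyset$. W.h.p. one of the following holds:

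- some $|\mathrm{Bad}_t|$ exceeds $1/(2p)$;
- every item that is never chosen in a clean step lies in more than half of the sets $\mathrm{Bad}_t$.

*Proof.* If $v\notin\mathrm{Bad}_t$ and $|\mathrm{Bad}_t|\le1/(2p)$, then step $t$ is clean and chooses $v$ with probability at least $p/2$. This fails in $4\lambda/p$ such steps with probability at most $e^{-2\lambda}$. Take a union bound over the items. ∎

## 4 Clustering the samples

Draw three lists $S_1,S_2,S_3$ of $m$ samples each.

**Theorem 5.** With $m\lambda^{O(1)}$ queries one can build a graph $\mathcal G$ on $S_1$ and a deterministic map $a:F\to S_1\cup\{\bot\}$, which can be evaluated with $s+\lambda^{O(1)}$ queries. If $f$ is an $s$-term DNF, then with probability at least $0.99$:

1. Adjacent samples are within distance $D_2$, and samples of $S_1$ within distance $D_1$ are adjacent.
2. W.h.p. a fresh sample $x$ has $a(x)=\bot$ or $d(x,a(x))\le D_2$. Moreover, if $y\in S_1$ and $d(x,y)\le D_1$, then $a(x)$ is equal or adjacent to $y$.
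3. The values $a(x)$ for all $x\in S_2\cup S_3$ are obtained within the same query budget.

### 4.1 Coarse groups

Let $q=2^{-m^2}$. Give the coordinates independent *levels* with $\Pr[\text{level}\ge j]=q^j$. Draw $\ell$ uniformly from $\{2,\dots,m^5\}$, and let $Z_0$ be the set of coordinates of level at least $\ell$.

A given distance lies in $[q^{1-\ell},q^{-\ell-6m-2}]$ for $O(m)$ values of $\ell$. So with probability $1-O(m^{-2})$, no two terms have their distance in this interval. Fix such an $\ell$. Then "$d(T,T')<q^{1-\ell}$" is an equivalence relation on terms. We call its classes, and the corresponding classes of samples, *groups*.

The *type* of a coordinate is the list of its symbols in all the terms. There are at most $3^s$ types.

**Lemma 6.** W.h.p. the following hold for the $3m$ samples. Parts (b) and (c) also hold w.h.p. for a fresh sample.

- (a) Terms in the same group agree on $Z_0$.
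- (b) For $Y\subseteq Z_0$, we have $f(x\oplus Y)=1$ if and only if $Y$ contains no variable of $T(x)$.
- (c) If $x,y$ are in different groups, they differ on a variable of $T(x)$ of level at least $\ell+6m$.
- (d) Let $\ell\le j<\ell+6m$ and $b\in\{0,1\}$, and let $i$ have level greater than $j$. Some $i'$ of the same type as $i$ and of level at least $j$ has $y_{i'}=b$ for every sample $y$ with $T(y)_{i'}=*$.

*Proof.* Part (a) fails with probability at most $s^2q$. Part (b) follows from (a) and Lemma 3.

For (c), fix the terms. By (1), $T(x)$ has at least $q^{-\ell-6m-1}$ literals outside $T(y)$. Each qualifies independently with probability at least $q^{\ell+6m}/2$.

For (d), a type with at most $q^{-j-1/2}$ coordinates has one of level greater than $j$ with probability at most $q^{1/2}$. For a larger type, fix the terms of all samples. Each coordinate qualifies as $i'$ independently with probability at least $q^j2^{-3m}$. So none qualifies with probability at most $s^{3m}\exp(-q^{-1/2}2^{-3m})$. Both bounds survive a union bound over types, $j$ and $b$. ∎

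By (a)–(c), the single query $f\big(x\oplus((x\oplus u)\cap Z_0)\big)$ returns $1$ exactly when $x$ and $u$ are in the same group. Call this the *group test*. Running it on all pairs is too expensive, so we proceed as follows.

**Lemma 7.** Under the conclusions of Lemma 6, the $3m$ samples can be partitioned into their groups with $O(m\log^2m)$ queries.

*Proof.* Let $X$ be a union of groups of samples, initially all of them, and pick $x\in X$. For a coordinate $i$, let $X_i=\{y\in X:y_i=x_i\}$. Call $i\in Z_0$ a *candidate* if $X_i\ne X$, and set

$$r(i)=\min\{\mathrm{level}(i)-\ell,\,6m\},\qquad \mathrm{score}(i)=2|X_i|-r(i).$$

By (b), one query tells whether a given set of candidates contains a variable of $T(x)$. By (a) and (c), no candidate is such a variable exactly when $X$ is a single group.

Otherwise, find by binary search the minimum score of a candidate variable of $T(x)$. Then find the size $|X_i|$, and then the set $X_i$, for some minimizer $i$. This takes $O(\log m\cdot\min\{|X_i|,|X\setminus X_i|\})$ queries.

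We claim that $X_i$ is a union of groups. By (c) the minimum score is negative, so $r(i)\ge1$. Let

$$X^*=\{y\in X:T(y)_i=x_i\}\subseteq X_i.$$

Applying (d) with $b=1-x_i$ gives a candidate variable $i'$ of $T(x)$ with $X_{i'}=X^*$ and $r(i')\ge r(i)-1$. If $X^*\ne X_i$, then $i'$ would have a smaller score than $i$. Hence $X_i=X^*$, which is a union of groups by (a).

Recurse on $X_i$ and $X\setminus X_i$. Each sample lies on the smaller side $O(\log m)$ times. ∎

### 4.2 Sketches

Within a group, all distances are less than $2^{m^7-1}$. For $1\le j\le m^7$, let $Z_j$ contain each coordinate independently with probability $2^{-j}$. Draw the sets $I_t\subseteq[2^\lambda]$ of Lemma 4 with $p=1/(40K)$, once and for all.

> **Sweep$(x,Y)$.** Start with $I=\emptyset$. At step $t$, add $I_t$ to $I$ if $f\big(x\oplus(Y\cap\beta^{-1}(I\cup I_t))\big)=1$. At the end, return $[2^\lambda]\setminus I$.

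**Lemma 8.** Let $x$ be a sample, let $Y\subseteq Z_j$ be independent of the sets $I_t$, and let $W=\beta(Y\cap\mathrm{var}\,T(x))$. W.h.p. the output of Sweep$(x,Y)$ omits at most $3\lambda$ elements of $W$. If $|W|\le10K$, it also has at most $6\lambda$ elements outside $W$.

*Proof.* The current point $z=x\oplus(Y\cap\beta^{-1}(I))$ always lies in $F$, so $d(x,z)\le3\lambda$ by Lemma 3. Hence $z$ flips at most $3\lambda$ variables of $T(x)$, which proves the first claim.

For the second claim, apply Lemma 4 with $\mathrm{Bad}_t=\beta(Y\cap\mathrm{var}\,T(z))$. Clean steps are accepted, and each $\mathrm{Bad}_t$ has at most $3\lambda$ elements outside $W$. ∎

Fix a *pivot* $u$ and a scale $j$, and put $Y=Z_j\cap(x\oplus u)$. The *sketch* of $x$ consists of $A_x=\mathrm{Sweep}(x,Y)$ and $B_x=\mathrm{Sweep}(u,Y)$. Let $B'_x=B_x\setminus A_x$, and define

$$\sigma_j(x)=|A_x|+|B_x|,\qquad E_j(x,y)=|A_x\triangle A_y|+2|B'_x|+2|B'_y|-8|B'_x\cap B'_y|.$$

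Let $\delta(x,u)$ be a weighted distance between $T(x)$ and $T(u)$. A coordinate counts $2$ if the terms fix it to opposite values, and $1/2$ if exactly one term fixes it. Thus $d/2\le\delta\le2d$.

**Lemma 9.** For three independent samples $x,y,u$, w.h.p.:

- (a) If $2^{-j}\delta(x,u)>8K$, then $\sigma_j(x)>3K$. Otherwise $\sigma_j(x)=2^{-j}\delta(x,u)\pm O(\lambda^5)$.
- (b) If $2^{-j}\delta(x,u)$ and $2^{-j}\delta(y,u)$ are at most $8K$, then
$$E_j(x,y)=2^{-j}\sum_i e_i\big(T(x)_i,T(y)_i\big)\pm O(\lambda^5).$$
Here each $e_i$ depends only on $T(u)$, vanishes on equal symbols, and lies in $[1/2,2]$ on unequal symbols.

*Proof.* Fix the terms. First replace $A_x$ and $B_x$ by the ideal sets $Y\cap\mathrm{var}\,T(x)$ and $Y\cap\mathrm{var}\,T(u)$, and do the same for $y$. Then $\sigma_j$ and $E_j$ are sums of independent bounded contributions, one per coordinate. The mean of $\sigma_j(x)$ is $2^{-j}\delta(x,u)$.

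The mean contribution of $i\in Z_j$ to $E_j$ is as follows.

- Suppose $T(u)_i=*$. Only $A_x\triangle A_y$ contributes. The mean is $0$ for equal symbols, $1/2$ for fixed against free, and $1$ for opposite values.
- Suppose $T(u)_i=b\in\{0,1\}$. Then $i\in A_x$ exactly when $T(x)_i=1-b$. Also, $i\in B'_x$ with probability $1/2$ when $T(x)_i=*$, and never otherwise. The pairs $(b,b)$ and $(1-b,1-b)$ give $0$, and $(*,*)$ gives $1+1-8/4=0$. The pairs $(b,1-b)$, $(b,*)$ and $(1-b,*)$ give $1$, $1$ and $2$.

A coordinate contributes only if it lies in $Z_j$ and $T(x)$ or $T(y)$ differs from $T(u)$ there. So when the scaled distances are at most $8K$, the variances are $O(K)$. Bernstein's inequality then gives deviations $O(\sqrt{K\lambda})=O(\lambda^5)$. In this case the ideal sets have size at most $9K$, and $\beta$ is injective on their union. By Lemma 8, passing to the actual sketches changes each quantity by $O(\lambda)$.

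If $2^{-j}\delta(x,u)>8K$, then one ideal set has at least $3.5K$ elements. Its first $\lceil3.5K\rceil$ elements have distinct hash values, so Lemma 8 gives $\sigma_j(x)>3K$. ∎

### 4.3 Hashing trees

For each group we build a random tree. The root holds the group's samples from $S_1$. A node holding a set $X$ draws a uniform pivot $u\in X$ and a uniform real $K'\in[K,2K]$. It also draws an independent exponential variable $\tau_z$ of mean one for each $z\in X$.

A point $x$ arriving at the node, whether or not it belongs to $X$, is handled as follows.

> 1. By binary search, find $j=j(x)\le m^7$ such that $\sigma_j(x)\le K'$ and either $j=1$ or $\sigma_{j-1}(x)>K'$. The pivot has $j=1$.
> 2. If $j=1$, then $x$ *stops* at this node.
> 3. Otherwise $x$ moves to the child indexed by the $z$ that minimizes $\tau_z\exp(E_j(x,z)/\lambda^7)$, among $z\in X$ with $j(z)=j$. For a member $z$ of $X$ we set $E_j(z,z)=0$.

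A child holds the members of $X$ that move to it. A point is discarded if it has no nonempty child to move to, or if it has not stopped after $\lambda$ nodes. Two points *collide* if they stop at the same node. Processing one point takes $\lambda^{O(1)}$ queries.

**Lemma 10.** Let $y\in S_1$, and let $x$ be a sample in the same group, either fresh or in $S_1$. Assume the conclusions of Lemma 9 at all scales throughout $S_1\cup\{x\}$. If $x$ and $y$ collide, then $d(x,y)\le D_2$. If $d(x,y)\le D_1$, then they collide with probability at least $0.9$.

*Proof.* By Lemma 9(a), step 1 succeeds and gives $2^{-j}\delta(x,u)\le3K$. If $j>1$, it also gives $2^{-j}\delta(x,u)\ge K/3$. A point that stops is therefore within distance $12K$ of the pivot. This proves the first claim.

*Depth.* W.h.p. every $\tau_z$ lies in $[e^{-\lambda},e^\lambda]$. A member $v$ that moves to child $z$ could have chosen itself, so $E_j(v,z)\le2\lambda^8$. By Lemma 9(b), the child has diameter $O(\lambda^8)2^j$. Each of its members is at distance at least $K2^j/6$ from $u$, which is larger than this diameter.

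Let $X^*$ have minimum diameter among the subsets containing more than half of $X$. With probability more than $1/2$ we have $u\in X^*$. Then no child holds more than half of $X$: such a child would contain some $v\in X^*$, and its diameter would be less than $d(v,u)\le\mathrm{diam}(X^*)$. Hence $y$ stops within $\lambda$ nodes w.h.p.

*Separation.* Suppose $d(x,y)\le D_1$ and both points reach a node. We have $|\delta(x,u)-\delta(y,u)|\le2D_1$. So their binary searches agree unless $K'$ is within $O(\lambda^5)$ of some $2^{-j}\delta(x,u)$. This has probability $O(\lambda^5/K)$.

If the searches agree on $j>1$, Lemma 9(b) shows that the exponents in step 3 differ by at most $\gamma=O(\lambda^{-2})$ for every $z$. Let $w_z=\exp(-E_j(x,z)/\lambda^7)$. The probability that $z$ wins for $x$ by a factor of at least $e^{2\gamma}$ is at least $e^{-2\gamma}w_z/\sum_{z'}w_{z'}$. Such a winner also wins for $y$. Summing over $z$, the points separate at this node with probability $O(\lambda^{-2})$.

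The total over $\lambda$ nodes is $O(1/\lambda)$. ∎

### 4.4 Proof of Theorem 5

Compute the groups by Lemma 7, and reject if there are more than $s$. For each group represented in $S_1$, pick a representative in $S_1$ and build $\lambda$ independent trees. Join two samples in $\mathcal G$ if they collide in some tree.

To evaluate $a(x)$, run the group test against every representative. If exactly one test passes, send $x$ down that group's trees. Return the first sample that collides with $x$ in more than half of them. In all other cases return $\bot$.

By Lemma 10 and a Chernoff bound, w.h.p. a pair within distance $D_1$ collides in more than half of the trees. This proves item 1. It also proves item 2, because two samples that each collide with $x$ in more than half of the trees collide with each other. For item 3, the groups of $S_2\cup S_3$ are already known, so the group tests can be skipped. ∎

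The computed groups are w.h.p. the true ones, so from now on we analyze the execution that uses the true groups. In it, $\mathcal G$ and $a$ are independent of $S_2$ and $S_3$.

A *cluster* is a component of $\mathcal G$ with at least $\lambda$ vertices. Reject if there are more than $s$ clusters. By item 1, this does not happen for a DNF. The *label* $\pi(x)$ is the cluster containing $a(x)$, or $\bot$ if there is none. Put $L_c=\pi^{-1}(c)$.

Each cluster $c$ has a *filter* costing $\lambda^{O(1)}$ queries: run the group test and the trees of $c$'s group only, and accept if they lead to $c$. It accepts every point of $L_c$. The filters are *accurate* if a sample passes the filter of some $c$ without having label $c$ only with negligible probability. For a DNF this holds by Lemma 6.

## 5 Main algorithm and its analysis

A *certificate* consists of the labeling $\pi$ with its filters, and the following data for each cluster $c$:

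- a set $R_c\subseteq[n]$ and some disjoint *blocks* inside it;
- for each block $\mathsf B$, a *witness*, which is an assignment to $[n]\setminus\mathsf B$;
- an explicit DNF $h_c$ with one variable per block.

In total there are at most $s$ terms and at most $s\lambda^{11}$ blocks.

The certificate is *exact* if every witness restricts $f$ to a literal. It is *readable* if every such restriction is $1/30$-close to a literal under the uniform distribution. In a readable certificate each block names one coordinate. Let $V_c$ be the set of coordinates named for $c$, and put

$$J_c=\{y\in\{0,1\}^{R_c}:h_c(y_{V_c})=1\},$$

$$\mathrm{err}=\mu(\pi^{-1}(\bot))+\sum_c\min\Big\{\mu(L_c),\ \min_H\mu\big(L_c\triangle(H\times J_c)\big)\Big\}.$$

Here $H$ ranges over subcubes on the coordinates outside $R_c$.

For each $c$, take the set $\emptyset$ or $H\times J_c$ that attains the minimum. The union of these sets is an $s$-term DNF within relative distance $\mathrm{err}$ of $f$.

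**Theorem 11 (Learner).** With $m\lambda^{O(1)}$ calls one can either reject or output a certificate. If $f$ is an $s$-term DNF, then with probability at least $0.9$ the output is an exact certificate with accurate filters and $\mathrm{err}=O(\eta)$.

**Theorem 12 (Checker).** A certificate can be checked with $(s/\epsilon)\lambda^{O(1)}$ calls. With probability at least $0.9$, the checker accepts an exact certificate with accurate filters and $\mathrm{err}=O(\eta)$. With probability at least $0.9$, it rejects a certificate that is unreadable or has $\mathrm{err}\ge\epsilon$.

*Proof of Theorem 1.* Run the learner and then the checker. A DNF is accepted with probability at least $0.8$. If $f$ is $\epsilon$-far from every $s$-term DNF, then every readable certificate has $\mathrm{err}\ge\epsilon$. So $f$ is rejected with probability at least $0.9$. ∎

## 6 The learner: proof of Theorem 11

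The learner runs the procedure of Section 4. It sets $R_c$ to be the set of coordinates that are not constant on the samples of $c$. The *blocks of $c$* are the nonempty sets $R_c\cap\beta^{-1}(b)$. Some of them will be *found* and placed in the certificate.

### 6.1 Clusters correspond to factored DNFs

Let $\mathcal T_c$ be the set of terms within distance $D_1/2$ of $T(a)$ for some $a\in c$. By Theorem 5, these sets are disjoint, and each is connected by steps of length at most $D_2$. So each has diameter at most $sD_2\le m$. A point $z\in F$ has *home* $c$ if $T(z)\in\mathcal T_c$. W.h.p. a sample with home $c$ has label $c$.

Let $V_c^*$ be the set of coordinates on which the terms of $\mathcal T_c$ do not all agree. Spanning trees give

$$\sum_c|V_c^*|\le sD_2.$$

Every variable in $R_c$ of a term in $\mathcal T_c$ belongs to $V^*_c$, because a literal common to all of $\mathcal T_c$ is satisfied by every sample of $c$.

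Let $U$ be the set of coordinates on which some two terms within distance $m^3$ differ. It depends only on $f$, has size at most $s^2m^3$, and contains every $V^*_c$. W.h.p. $\beta$ is injective on $U$.

Call a term $T$ *heavy* if $\mu(T)\ge\lambda^2/m$. Call a point of $F$ *heavy* if it satisfies a heavy term, and *light* otherwise. The light points have measure at most $\eta$. Let $F_c$ be the union of the heavy terms in $\mathcal T_c$. A heavy point with home $c$ lies in $F_c$.

**Lemma 13.** W.h.p. the following hold.

- (a) Every heavy term belongs to some $\mathcal T_c$ and is within $3\lambda$ of $T(a)$ for some $a\in c$.
- (b) $F_c=H_c\times G_c$, where $H_c$ is a subcube on $[n]\setminus R_c$ and $G_c\subseteq\{0,1\}^{R_c}$.
- (c) For a fresh sample $x$, w.h.p., if $x\in F_c$ then every $z\in F$ with $d(x,z)\le D_1/4$ has home $c$.
- (d) $\mu(\pi^{-1}(\bot))\le2\eta$ and $\sum_c\mu(L_c\triangle F_c)\le2\eta$.

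*Proof.* W.h.p. each heavy term $T$ is satisfied by at least $\lambda$ samples of $S_1$, and these take both values on every coordinate of $U$ that $T$ leaves free. By Lemma 3, their terms are within $3\lambda$ of $T$. So they are pairwise adjacent and lie in one cluster. This gives (a).

Suppose two heavy terms of $\mathcal T_c$ differ at $i\notin R_c$. Then $i\in U$, so neither term leaves $i$ free. But then both fix $i$ to its constant value on $c$, a contradiction. This gives (b).

For (c), Lemma 3 and (a) put $x$ within $6\lambda$ of a sample of $c$. Hence w.h.p. a sample in $F_c$ has label $c$. Together with the bound on light points, this gives (d). ∎

**Lemma 14.** Let $x$ be a fresh sample and $M$ a uniform subset of $[n]$. W.h.p., if $\pi(x)=c$, the following holds for every $Y\subseteq M$ and every collection of at most $m$ blocks of $c$. When the coordinates outside these blocks are fixed as in $x\oplus Y$, the function $f$ depends only on coordinates in $U$, hence on at most one coordinate per block.

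*Proof.* Suppose first that $d(T',T(x))\le m^2$, and let $i\in R_c$ be a variable of $T'$. Some $a\in c$ violates that literal, so $T(a)$ and $T'$ differ at $i$. Their distance is at most $m^2+D_2+m\le m^3$, so $i\in U$.

Now suppose that $d(T',T(x))>m^2$. Fix the term of $x$. By (1), we can choose $8m$ literals of $T'\setminus T(x)$. W.h.p. their variables have distinct hash values, and more than $m$ of them are violated by $x$ and lie outside $M$. Changing $m$ blocks cannot repair all of these, so $T'$ vanishes on the restriction. ∎

### 6.2 Finding the variables

Choose $t^*$ uniformly from $\{0,\dots,m-1\}$, and process the first $t^*$ samples of $S_2$ as follows.

> If $\pi(x)=c\neq\bot$, let $Y$ be a uniform subset of the part of $R_c$ outside the blocks found so far for $c$. If $f(x\oplus Y)=0$, binary search over blocks gives a new block $\mathsf B$ and a point $z=x\oplus Y'$, with $Y'\subseteq Y$, such that $f(z)=1$ and $f(z\oplus(Y\cap\mathsf B))=0$. Record $\mathsf B$ as found, with the witness given by $z$.

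By Lemma 14, w.h.p. every witness restricts $f$ to a literal, namely on the unique coordinate of $\mathsf B\cap U$. So the certificate is exact, and $V_c\subseteq U$.

A *hypothesis* is a tuple $h=(h_c)$ of DNFs over the sets $V_c$. Write

$$\hat h_c=H_c\times\{y\in\{0,1\}^{R_c}:h_c(y_{V_c})=1\}.$$

**Lemma 15.** With probability at least $0.99$, at most $s\lambda^{11}$ blocks are found, and there is a hypothesis $g$ with $\sum_c\mu(\hat g_c\triangle F_c)=O(\eta)$. The terms of $g_c$ are projections to $V_c$ of heavy terms of $\mathcal T_c$.

*Proof.* Imagine processing all of $S_2$. If $x\in F_c$ leads to a new block, then w.h.p. $T(z)\in\mathcal T_c$, by Lemmas 3 and 13(c). This term has a variable in the block, so the block meets $V^*_c$. The expected number of light samples is at most $s\lambda^2$. So the expected number of blocks found is $O(s\lambda^9)$.

Let $\iota$ be the probability that one more sample would find a block after the first $t^*$ samples. Since $t^*$ is uniform, $\mathbb E\,\iota=O(s\lambda^9/m)$. By Markov's inequality, with probability $1-O(\lambda^{-2})$ we have $\iota\le\eta$ and at most $s\lambda^{11}$ blocks.

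Obtain $g_c$ from $G_c$ by fixing the coordinates outside the found blocks uniformly at random. The result depends only on $V_c$, and

$$\mathbb E\,\mu(\hat g_c\triangle F_c)=2\Pr[x\in F_c,\ x\oplus Y\notin F_c].$$

In the event on the right, w.h.p. either $f(x\oplus Y)=0$ or $x\oplus Y$ is a light point with home $c$. Summed over $c$, the first case has probability at most $\iota$ plus a negligible amount. The second has probability at most $\eta$, because $x\mapsto x\oplus Y$ is injective. Fix an outcome that is no worse than the expectation. ∎

### 6.3 Reading columns

Let $v$ be the unknown coordinate named by a found block $\mathsf B$. For any $Z\subseteq\mathsf B$, one query tells whether $v\in Z$: flip $Z$ in the point $z$ above and see whether $f$ changes. This gives the following tool.

**Lemma 16.** Suppose each $i\in\mathsf B$ is assigned a known string of length at most $m$ over a constant-size alphabet with a blank symbol. If the string of $v$ has $r$ nonblank entries, it can be found with $O((r+1)\log m)$ queries.

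*Proof.* Ask for the binary digits of $r$, and then for those of the positions and values of the nonblank entries. Each question has the form "is $v\in Z$?" for a known $Z$. ∎

For each $a\in c$, choose a connected set $X_a\ni a$ of $\lambda$ vertices of $\mathcal G$. Let $Q_a\in\{0,1,*\}^{V_c}$ be the smallest subcube containing the projections of the samples in $X_a$.

**Lemma 17.** W.h.p. $d(Q_a,T(a)|_{V_c})\le\lambda D_2+\lambda$ for all $a$, and all the $Q_a$ can be computed with $m\lambda^{O(1)}$ queries.

*Proof.* The terms of the samples in $X_a$ disagree on at most $\lambda D_2$ coordinates. A coordinate that they all fix to the same value is correct in $Q_a$. A coordinate that they all leave free is wrong only if the samples happen to agree on it.

Consider the event that some $\lambda$ samples agree on some $\lambda$ coordinates of $U$ that all their terms leave free. Fixing the terms, its probability is at most $(ms|U|)^\lambda2^{-\lambda(\lambda-1)}$, which is negligible. This proves the distance bound.

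Root a spanning tree of $c$. For each coordinate $i$ we know its symbol in the smallest subcube containing $X_a$. Let the string of $i$ record this symbol at the root and, along each edge, the new symbol if it changes and a blank otherwise. Adjacent samples have $d(Q_a,Q_{a'})=O(\Lambda)$. So the strings of the named coordinates have $O(m\Lambda)$ nonblank entries in total. Apply Lemma 16. ∎

In particular, w.h.p. a sample $x$ with label $c$ satisfies

$$d\big(Q_{a(x)},T(z)|_{V_c}\big)\le\Lambda\quad\text{for all }z\in F\text{ with }d(x,z)\le D_1. \tag{2}$$

### 6.4 Explicit examples

Let $p=1/(4\lambda\Lambda)$. For $b\in c$, define a walk $\mathcal W_b$ on $F$ with $8\lambda/p$ steps. A step selects each variable of $V_c$ that is free in $Q_b$ with probability $p$, and proposes fresh uniform bits for the selected variables. It moves if the proposed point lies in $F$. The transition matrix is symmetric, so the uniform distribution on $F$ is stationary.

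Each $x\in S_3$ with a label $c\neq\bot$ is turned into an example.

> 1. Choose $b\in c$ with probability $P_c(b\mid x)\propto\exp\big(-d(Q_{a(x)},Q_b)/\Lambda\big)$.
> 2. Run $\mathcal W_b$ from $x$, ending at $x'$.
> 3. Output the example $(c,x'_{V_c})$.

To simulate the walk, we set a variable to a bit by setting its entire block to that bit. By Lemma 14, w.h.p. this gives the same oracle answers as the ideal walk.

**Lemma 18.** W.h.p. all points of these walks are within distance $48\lambda^2$ of their starting points, and all the examples can be computed with $m\lambda^{O(1)}$ queries.

*Proof.* First fix $b$ and start $\mathcal W_b$ at a uniform point of $F$. Divide its steps into $16\lambda$ windows of $1/(2p)$ steps. The state at the start of a window is uniform. Independently of that state, each variable is selected during the window with probability at most $1/2$. By Lemma 3, w.h.p. the walk moves at most $3\lambda$ per window. A union bound over $b$ covers the case where $b$ depends on $x$.

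In step 1, the choice $b=a(x)$ has weight $1$. So $d(Q_{a(x)},Q_b)\le\lambda\Lambda$, except with probability $me^{-\lambda}$. By (2), the current term of the walk, projected to $V_c$, always stays within $2\lambda\Lambda$ of $Q_b$.

Apply Lemma 4 to the variables free in $Q_b$, where $\mathrm{Bad}_t$ consists of those that the current term fixes. Clean steps are accepted. So all but $4\lambda\Lambda$ of these variables are overwritten by bits that we know.

Every other variable of $x'$ keeps its value in $x$. Predict this value to be the symbol of $Q_b$ if that symbol is a bit, and $0$ otherwise. At most $6\lambda\Lambda$ predictions per sample are wrong. For a coordinate $i$ in a found block, let its string mark the samples $x$ for which the block was never overwritten and $x_i$ differs from the prediction. Lemma 16 finds all the wrong predictions with $O(m\lambda\Lambda\log m)$ queries. ∎

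For a hypothesis $h$, let $\mathrm{miss}(h)$ be the probability that a fresh sample yields an example $(c,y)$ with $h_c(y)=0$. Let $\mathrm{loss}(h)=\sum_c\mu(F_c\setminus\hat h_c)$.

**Lemma 19.** Every hypothesis $h$ satisfies

$$e^{-2}\,\mathrm{loss}(h)-\eta\ \le\ \mathrm{miss}(h)\ \le\ e^2\,\mathrm{loss}(h)+10\eta.$$

*Proof.* For $z\in F$, define a distribution on $b\in c$ by

$$P^*_c(b\mid z)\propto\exp\big(-d(T(z)|_{V_c},Q_b)/\Lambda\big).$$

Fix $c$ and $b$. Let $x$ be uniform in $F$, and let $x'$ be the endpoint of $\mathcal W_b$ started at $x$. Then $x'$ is uniform too.

By Lemma 13(c) and the proof of Lemma 18, the following holds w.h.p. If either $x$ or $x'$ lies in $F_c$, then both have home $c$, the point $x$ has label $c$, and (2) applies with $z=x'$. In that case

$$e^{-2}\le P_c(b\mid x)\big/P_c^*(b\mid x')\le e^2.$$

Let $E_c=\{z\in F:h_c(z_{V_c})=0\}$. We replace $P_c$ by $P_c^*$, sum over $b$, and use $\sum_bP_c^*(b\mid x')=1$. Up to negligible errors that do not depend on $h$, the actual process then satisfies

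$$\Pr[\pi(x)=c,\ x'\in E_c]\ge e^{-2}\mu(E_c\cap F_c),$$

$$\Pr[x\in F_c,\ \pi(x)=c,\ x'\in E_c]\le e^2\mu\big(\{z\in E_c:z\text{ has home }c\}\big).$$

Here $E_c\cap F_c=F_c\setminus\hat h_c$, and a point with home $c$ that is outside $F_c$ is light. Sum over $c$. For the upper bound, add $\eta$ for the light starting points. ∎

### 6.5 Choosing the hypothesis

Let $\mathcal H$ consist of the hypotheses with at most $s$ terms in total, in which each term of $h_c$ is within distance $\Lambda$ of some $Q_a$ with $a\in c$. This class is explicit and independent of $S_3$. By Lemmas 13(a) and 17, it contains the hypothesis $g$ of Lemma 15. Moreover,

$$\ln|\mathcal H|=O(s\Lambda\log m)=O(\eta m).$$

Let $\mathcal H_0$ consist of the $h\in\mathcal H$ that miss at most $C_1\eta m$ of the examples, for a large constant $C_1$. By Lemma 19, Chernoff bounds and a union bound, w.h.p. $g\in\mathcal H_0$ and every $h\in\mathcal H_0$ has $\mathrm{loss}(h)=O(\eta)$.

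It remains to choose a member of $\mathcal H_0$ that is not too large. Let $\mathrm{ex}(h_c,h'_c)$ be the fraction of satisfying assignments of $h_c$ that falsify $h_c'$, or $0$ if $h_c$ has none. Let $w_c$ be the fraction of $S_3$ with label $c$. The learner outputs the $h\in\mathcal H_0$ that minimizes

$$\max_{h'\in\mathcal H_0}\ \sum_cw_c\,\mathrm{ex}(h_c,h'_c). \tag{3}$$

*Proof of Theorem 11.* Put $q_c=\mu(F_c)$. By Chernoff bounds and Lemma 13(d), w.h.p. the following holds for all numbers $t_c\in[0,1]$: if one of $\sum_c w_ct_c$ and $\sum_c q_ct_c$ is $O(\eta)$, then so is the other.

For clusters with $q_c>0$, write

$$\gamma_c=\mu(\hat g_c\triangle F_c)/q_c,\qquad \alpha_c(h)=\mu(F_c\setminus\hat h_c)/q_c.$$

Considering the cases $\gamma_c\le1/2$ and $\gamma_c>1/2$ gives $\mathrm{ex}(g_c,h'_c)\le2(\gamma_c+\alpha_c(h'))$. So (3) is $O(\eta)$ for $g$, and therefore also for the output $h$. Taking $h'=g$, we get $\sum_cq_c\,\mathrm{ex}(h_c,g_c)=O(\eta)$.

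If $\gamma_c$ and $\mathrm{ex}(h_c,g_c)$ are both at most $1/2$, then $\mu(\hat h_c)\le2\mu(\hat g_c)\le3q_c$. So in every case

$$\min\{q_c,\ \mu(\hat h_c\triangle F_c)\}\le q_c\big(\alpha_c(h)+3\,\mathrm{ex}(h_c,g_c)+2\gamma_c\big).$$

Summing over $c$ and using Lemma 13(d) gives $\mathrm{err}=O(\eta)$. Every phase makes $m\lambda^{O(1)}$ calls, and the failure probabilities add up to less than $0.1$. ∎

## 7 Consistency checking: proof of Theorem 12

In this section $f$ is arbitrary.

### 7.1 A test for one cluster

Let $L\subseteq\{0,1\}^{[n]\setminus R}\times\{0,1\}^R$ be nonempty, and let $J\subseteq\{0,1\}^R$. Consider the following test, which rejects if $J=\emptyset$.

> Draw independent uniform points $(\alpha_k,y_k)\in L$ for $k=1,2,3$, a uniform $y\in J$, and a uniform $M\subseteq[n]\setminus R$. Accept if $y_1\in J$ and $L$ contains all three points
> $$(\alpha_1,y),\qquad(\alpha_1\oplus\alpha_2\oplus\alpha_3,\ y),\qquad\big(\alpha_1\oplus((\alpha_2\oplus\alpha_3)\cap M),\ y\big).$$

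**Lemma 20.** Let $\delta=\min_H|L\triangle(H\times J)|/|L|$, where $H$ ranges over subcubes. The test rejects with probability $\rho=\Theta(\min\{1,\delta\})$.

The middle part of the proof is the classical argument for almost-subgroups; see [Fou77, BLR93].

*Proof.* Assume $J\ne\emptyset$. For the upper bound, suppose $\delta\le1/2$ and let $H$ attain the minimum. Replacing the three draws by uniform points of $H\times J$ changes probabilities by at most $3\delta$. Each tested point is then uniform in $H\times J$, so it misses $L$ with probability at most $2\delta$. Hence $\rho\le9\delta$.

For the lower bound, assume that $\rho$ is below a small constant. Let $\phi(\alpha)$ be the fraction of $y\in J$ with $(\alpha,y)\in L$, and let $\Gamma=\{\alpha:\phi(\alpha)\ge1/2\}$. The check $y_1\in J$ shows that at most $\rho|L|$ points of $L$ have their $R$-part outside $J$. The check on $(\alpha_1,y)$ gives $|J|\sum_\alpha\phi(\alpha)(1-\phi(\alpha))\le\rho|L|$. Therefore

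$$|L\triangle(\Gamma\times J)|\le3\rho|L|. \tag{4}$$

From now on let the $\alpha_k$ be uniform in $\Gamma$. This changes probabilities by at most $9\rho$. So each of $\alpha_1\oplus\alpha_2\oplus\alpha_3$ and $\alpha_1\oplus((\alpha_2\oplus\alpha_3)\cap M)$ lies outside $\Gamma$ with probability at most $\kappa=20\rho$.

*$\Gamma$ is close to a coset.* Let $r(z)=\Pr[\alpha_1\oplus z\in\Gamma]$. Suppose that $\alpha_2\oplus z\in\Gamma$ and $\alpha_1\oplus z\notin\Gamma$. Then either $\alpha'=\alpha_1\oplus\alpha_2\oplus\alpha_3$ lies outside $\Gamma$, or $(\alpha',\alpha_3,\alpha_2\oplus z)$ is a triple in $\Gamma^3$ whose sum lies outside $\Gamma$. The map to this triple is injective, so $r(z)(1-r(z))\le2\kappa$.

Thus each $r(z)$ is at most $4\kappa$ or at least $1-4\kappa$. Since $1-r$ is subadditive, $W=\{z:r(z)>1/2\}$ is a linear subspace.

We have $\Pr[\alpha_2\oplus\alpha_3\notin W]\le2\kappa$. So some coset $H$ of $W$ contains a $1-2\kappa$ fraction of $\Gamma$. Also,

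$$1-4\kappa\le\mathbb E_{z\in W}\,r(z)\le|\Gamma|/|W|.$$

Hence $|H\triangle\Gamma|=O(\kappa)|\Gamma|$.

*The coset is a subcube.* Otherwise, some parity vanishes on $W$ and involves a coordinate $i$ that is not identically zero on $W$. With probability $1/2-O(\kappa)$, the string $\alpha_2\oplus\alpha_3$ has a $1$ at $i$. Given this, its intersection with $M$ violates the parity with probability $1/2$. Given that too, adding it to $\alpha_1$ leaves $\Gamma$ with probability at least $1/2$. The total probability is at least $1/8-O(\kappa)>\kappa$, a contradiction.

Together with (4), this gives $\delta=O(\rho)$. ∎

### 7.2 The checker

We use the literal test CheckLit of [CPPS26]. On one function it makes $O(1)$ queries and always accepts a literal. It rejects a function that is $1/30$-far from every literal with probability at least $0.99$. Run it on the restriction given by each witness. From now on, assume that the certificate is readable.

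Let $\psi$ be the restriction for a block that names $v$. For any $x$ and uniform $r$, we have $\psi(r)\oplus\psi(r\oplus x)=x_v$ with probability at least $14/15$. A majority of $O(\lambda)$ repetitions therefore reads $x_v$ w.h.p. This lets us decide membership in $J_c$ with $s\lambda^{O(1)}$ queries.

We can sample from $J_c$ at the same cost, as in [CPPS26]. Draw a uniform $y\in\{0,1\}^{R_c}$ and a uniform satisfying assignment of $h_c$. Then complement each block of $y$ whose named coordinate disagrees with that assignment.

The checker runs $C_2/\epsilon$ trials, for a large constant $C_2$.

> Draw a sample and compute its label $c$. Reject if $c=\bot$. Otherwise run the test of Lemma 20 on $L_c$ and $J_c$, using this sample as the first draw.

By Lemma 20, a trial rejects with probability $\Theta(\mathrm{err})$. So the trials reject with probability at least $0.99$ if $\mathrm{err}\ge\epsilon$, and with probability $O(1/\lambda)$ if $\mathrm{err}=O(\eta)$.

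It remains to implement the two further draws from $L_c$. For each, draw samples until one passes the filter of $c$, and then compute its full label. If that label is not $c$, reject outright. With accurate filters this happens with negligible probability.

The expected number of samples filtered in one trial is at most

$$\sum_{c:\,\mu(L_c)>0}\mu(L_c)\cdot\frac2{\mu(L_c)}\le2s.$$

Reject if the total over all trials exceeds $200C_2s/\epsilon$. This has probability at most $0.01$. These additional rejections can only help soundness.

Each filter call costs $\lambda^{O(1)}$ queries. The rest of a trial consists of $O(1)$ label evaluations and operations on $J_c$, and costs $s\lambda^{O(1)}$. This proves Theorem 12. ∎

## 8 The lower bound: proof of Theorem 2

### 8.1 The instances

There is a constant $\Delta$ such that, for every large $\nu$, some graph $G$ on $\nu$ vertices has maximum degree at most $\Delta$, girth $\Omega(\log\nu)$, and no independent set larger than $\nu/4$. This follows from Erdős's deletion argument [Erd59]. Take a random graph on $2\nu$ vertices with large constant average degree $D$. Delete the vertices of degree above $5D$ and one vertex from each of the $o(\nu)$ short cycles, and keep $\nu$ of the remaining vertices.

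Take $\nu=\lfloor s/2^{\Delta+2}\rfloor$. Consider two triangle-free graphs on $V(G)\times\{0,1\}$.

- In $G_{\rm yes}$, each edge $ij$ of $G$ gives the edges $(i,b)(j,1-b)$. This graph is bipartite and has a vertex cover of size $\nu$.
- In $G_{\rm no}$, each edge $ij$ gives the edges $(i,b)(j,b)$. Every vertex cover has size at least $3\nu/2$.

From either graph we build a set $F$, viewing points as sets of coordinates. Each vertex is a coordinate. For a vertex $v$ with closed neighborhood $N[v]$, let

$$C_v=\{z:\{v\}\subseteq z\subseteq N[v]\}.$$

The points of size two in these subcubes are the edges. Call the other points *fillers*. By triangle-freeness, each filler belongs to exactly one $C_v$. Both graphs have the same number $\varphi\le2^{\Delta+1}\nu$ of fillers.

The set $F$ consists of:

1. all the subcubes $C_v$;
2. for each filler $z$, the point $z\cup\{p_z\}$, where $p_z$ is a new private coordinate;
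3. $s-1-\varphi-\nu$ padding points $\{p\}$, each with a new private coordinate $p$;
4. a *large subcube*, in which one new coordinate is $1$, another $r$ new coordinates are free, and all remaining coordinates are $0$.

Call the points in parts 2 and 3 *pendant*. There are $s-1-\nu$ of them. Parts 1–3 contain $O(s)$ points, each of size at most $\Delta+2$.

The positions of the coordinates of part 4 are fixed. The coordinates of parts 1–3 are placed in the rest of $[n]$ by a uniformly random injection.

**Lemma 21.** The yes-instance is an $s$-term DNF. The no-instance differs from every $s$-term DNF on $\Omega(s)$ points.

*Proof.* In the yes-instance, use the large subcube, the padding points, the subcubes $\{z,z\cup\{p_z\}\}$, and the $C_v$ for $v$ in a vertex cover of size $\nu$.

For the no-instance, let $h$ be an $s$-term DNF with $e$ errors. The *test points* are the edges and the pendant points. A test point is *spoiled* if $h$ rejects it, or if it is a subset of a false positive of $h$ of size at most $\Delta+3$. At most $2^{\Delta+3}e$ test points are spoiled.

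Suppose a term of $h$ contains distinct unspoiled test points $z,z'$. If $z'$ is pendant with private coordinate $p$, then the term contains $z\cup\{p\}$. This point is not in $F$, because $z'\setminus\{p\}$ is not a test point. So $z$ is spoiled, a contradiction. If $z,z'$ are disjoint edges, then the term contains $z\cup z'$. This point is not in $F$ by triangle-freeness, and again $z$ is spoiled.

Hence the unspoiled test points in one term form either a single pendant point or a set of pairwise intersecting edges. Such edges share a vertex. These shared vertices, together with one endpoint of each spoiled edge, form a vertex cover. Therefore

$$s\ge(s-1-\nu)+3\nu/2-2^{\Delta+3}e,$$

so $e=\Omega(s)$. ∎

We can thus choose $2^r=\Theta(s/\epsilon)$ so that, for $\epsilon\le\epsilon_0$, the no-instance is $\epsilon$-far from every $s$-term DNF.

### 8.2 Indistinguishability

Suppose a tester makes $Q\le cs/\epsilon$ calls, for a small constant $c$. Draw $Q$ samples in advance.

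Carry out parts 1 and 2 of the construction on $G$ itself, and call the resulting points *base points*. Assign each base point a *center*: a vertex $i$ such that $C_i$ contains the point or its filler. In either instance, a point of parts 1 and 2 is specified by a base point, with center $i$, and a bit $b$ selecting the copy $(i,b)$.

A sample has a given center with probability $O(\epsilon/s)$. Let $X\subseteq V(G)$ be the union of the closed neighborhoods of the sampled centers. Its distribution is the same in both instances.

*The induced graph $G[X]$ is likely to be a forest.* A cycle in $G[X]$ contains a shortest path of $G$ with $k=\lfloor\mathrm{girth}/2\rfloor=\Omega(\log\nu)$ vertices. Take every third vertex of this path. These vertices have disjoint closed neighborhoods, and each neighborhood must contain a sampled center. A union bound over paths bounds the probability of a cycle by

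$$\nu\Delta^k\big(Q\cdot O(\epsilon/s)\big)^{k/3}=\nu\Delta^k\,O(c)^{k/3}\le0.01$$

for small enough $c$.

*The revealed parts agree.* Call a coordinate *revealed* if it is a vertex in $X\times\{0,1\}$, a padding coordinate, or the private coordinate of a filler whose base point has a sampled center. Let $f_0$ agree with $f$ on the large subcube and on the points supported on revealed coordinates, and let it be $0$ elsewhere.

If $G[X]$ is a forest, take a proper $2$-coloring $\chi$ of it. The map $(i,b)\mapsto(i,b\oplus\chi(i))$ is an isomorphism between the restrictions of $G_{\rm no}$ and $G_{\rm yes}$ to $X\times\{0,1\}$. Use it to couple the bits $b$ of the samples and the positions of the revealed coordinates. Under this coupling, the two instances have the same samples and the same function $f_0$.

*Queries learn nothing more.* Run the tester with these samples and with the oracle $f_0$. Given everything it sees, the $O(s)$ unrevealed coordinates occupy uniformly random unused positions. A query distinguishes $f$ from $f_0$ only if it has size at most $\Delta+2$ and contains one of these positions. This happens with probability $O(Qs/n)\le0.01$ when $n\ge C_0s^2/\epsilon$.

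The tester's acceptance probabilities on the two distributions therefore differ by at most $0.03$, whereas a correct tester needs a difference of at least $1/3$. This proves Theorem 2. ∎
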